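\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\dist{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{general}{General assumptions}
\newtheorem*{asslambda}{Assumptions on $\lambda$}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Non-Uniqueness of Collisionless Dynamics in MOND}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the collisionless Boltzmann equation in quasi-linear MOND (QUMOND) does not determine the future of a stellar system, even for smooth, compactly supported data. There is a smooth spherical equilibrium from which infinitely many classical solutions depart. They conserve energy and all Casimir functionals, and they break spherical symmetry without any perturbation. For weak solutions the same happens for every spherical datum with a central hole whose edge is not extremely flat. Moreover, smooth data with more than one weak solution are dense in every Sobolev norm.
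\end{abstract}

\section{Introduction}

MOND \cite{M1} explains the dynamics of galaxies without dark matter by replacing a weak Newtonian acceleration $g_N$ with $\sqrt{a_0g_N}$. Its quasi-linear formulation QUMOND \cite{M2} is widely used to simulate galaxies \cite{LFK}. Such simulations presuppose that the state of a galaxy determines its evolution. In this paper we show that this is false in general.

In Newtonian gravity, smooth compactly supported data launch unique global classical solutions \cite{P,LP}, and uniqueness persists among weak solutions with bounded density \cite{Lo}. The recent Newtonian counterexamples \cite{I,VP} use a forcing or leave this class. Rein \cite{R2}, who worked with the AQUAL formulation, asked whether the Newtonian theory of the initial value problem and of stability carries over to MOND. Frenkler \cite{F1} proved stability of a class of equilibria among spherically symmetric solutions, and reports a global existence result of Keller for such solutions. In \cite{F2} he developed the potential theory of QUMOND, with well-posedness as one of the intended applications. Doubts about predictability in MOND were raised in \cite{GM}, and the static field inside a perturbed shell was studied in \cite{DMS,MS}. We know of no earlier non-uniqueness theorem for a self-gravitating system in MOND.

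Sections \ref{s:i1} and \ref{s:i2} state the results and explain the mechanism. Sections \ref{s:pot} and \ref{s:sol} collect tools. Section \ref{s:crit} proves a general criterion for non-uniqueness, which is applied in Section \ref{s:non}. Section \ref{s:disc} shows that a degenerate field is needed, and Section \ref{s:ex} constructs a particular model.

\subsection{Main results and basic ideas -- Shells}\label{s:i1}

We set $a_0$ and the gravitational constant equal to one. The distribution function $f(t,x,v)\ge0$, $x,v\in\R^3$, solves
\begin{equation}\label{V}
\partial_tf+v\cdot\nabla_xf-g_\rho\cdot\nabla_vf=0,\qquad \rho=\int f\,dv .
\end{equation}
The Newtonian field $G_\rho=\nabla U^N_\rho$ and the Mondian field $g_\rho=\nabla U^M_\rho$ are
\[
G_\rho=K*\rho,\quad K(x)=\frac{x}{|x|^3},\qquad g_\rho=HF(G_\rho),\quad F(z)=(1+\lambda(|z|))z .
\]
Here $H$ is the projection onto gradient fields, and $\lambda(\sigma)\approx\sigma^{-1/2}$ for small $\sigma$; see Section \ref{s:pot}. All our solutions are bounded and compactly supported, so they lie in the Newtonian uniqueness class. \emph{Classical} means $C^1$ in $(t,x,v)$.

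Consider a spherical shell with density $\rho_0(r)$ around the empty ball $B_1$. In the hole $G$ vanishes. Suppose that a small constant field $w$ appears there. Then $F(G)\approx w/\sqrt{|w|}$ in the hole. There are no stars in the hole, but $H$ is non-local and produces a dipole force of size $\sqrt{|w|}$ on the shell. This force deforms the shell in a way that reinforces $w$. To leading order,
\begin{equation}\label{dome}
\ddot w=\kappa\frac{w}{\sqrt{|w|}},\qquad \kappa=\frac{8\pi}3\int_1^\infty\frac{\rho_0(r)}{r^4}\,dr .
\end{equation}
This is the equation of Norton's dome \cite{N,BB}. With $w(0)=\dot w(0)=0$ it has the solutions $w=0$ and $w=\kappa^2t^4e/144$, for any unit vector $e$. The full system behaves in the same way.

\begin{thm}\label{A}
There are a spherically symmetric equilibrium $0\le f_0\in C_c^\infty(\R^6)$, $f_0\ne0$, vanishing for $|x|\le1$, and a time $T>0$ with the following property. For every unit vector $e$ there is a classical solution $f$ of \eqref{V} on $(-\infty,T]$ with $f(t)=f_0$ for $t\le0$ and
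\[
t^{-4}G_{\rho(t)}\to\frac{\kappa^2}{144}\,e\quad\text{in }L^1(B_1)\text{ as }t\searrow0 .
\]
These solutions conserve the energy and all Casimir functionals.
\end{thm}

Thus the shell can rest for an arbitrary time and then start to deform in an arbitrary direction. For weak solutions (Definition \ref{def}) neither smoothness nor equilibrium is needed. Let $m(r)$ denote the initial mass in $B_r$.

\begin{thm}\label{B}
Let $f^\circ\ge0$ be bounded, compactly supported and spherically symmetric. Suppose that for some $R_0,C>0$
\begin{equation}\label{edge}
m(R_0)=0,\qquad m(R_0+d)\ge\exp(-C\log^2d)\quad\text{for small }d>0 .
\end{equation}
Then on some interval $[0,T]$ there are uncountably many weak solutions with datum $f^\circ$, none of which is spherically symmetric for small $t>0$. There is also a spherically symmetric one.
\end{thm}

Condition \eqref{edge} allows every power law at the edge of the hole.

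\subsection{Main results and basic ideas -- General data}\label{s:i2}

The mechanism does not depend on symmetry. What it needs is a ball in which the Newtonian field would otherwise be much smaller than $t^4$. Next to any galaxy we can place a faint hollow satellite, and tune its density and its first four velocity moments so that this happens in its hole.

\begin{thm}\label{C}
Let $0\le f^{\rm gal}\in C_c^\infty(\R^6)$, $n\in\mathbb N$ and $\delta>0$. There is $0\le f^{\rm sat}\in C_c^\infty(\R^6)$ with $\|f^{\rm sat}\|_{W^{n,1}}+\|f^{\rm sat}\|_{W^{n,\infty}}<\delta$ such that \eqref{V} has two weak solutions with datum $f^{\rm gal}+f^{\rm sat}$ which differ for all small $t>0$.
\end{thm}

Hence the problem is ill-posed in every Sobolev neighbourhood of every smooth, compactly supported datum. The weak solutions conserve mass and energy as well.

\section{Potential theory}\label{s:pot}

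\begin{asslambda}
$0\le\lambda\in C^\infty((0,\infty))$, and as $\sigma\to0$ we have $\lambda(\sigma)=\sigma^{-1/2}+O(1)$ and $\lambda^{(k)}(\sigma)=O(\sigma^{-k-1/2})$ for every $k$.
\end{asslambda}

This covers $\lambda=\sigma^{-1/2}$ and the usual choices $1+\lambda=\frac12+(\frac14+\frac1\sigma)^{1/2}$ and $1+\lambda=(1-e^{-\sqrt\sigma})^{-1}$. Put $F_*(z)=z/\sqrt{|z|}$. On bounded sets
\begin{equation}\label{F}
|D^kF(z)|\le C_k|z|^{1/2-k},\qquad |F(z)-F(z')|\le\frac{C|z-z'|}{(|z|+|z'|)^{1/2}},\qquad|F(z)-F_*(z)|\le C|z| .
\end{equation}
In particular $F$ is $\frac12$-H\"older there, and $F_*$ is $\frac12$-H\"older on $\R^3$.

The operator $H$ is the Fourier multiplier $k\otimes k/|k|^2$. We use the following standard facts about it; see \cite{St,F2}. It is symmetric, and bounded on $L^p$ and on $L^p\cap C^\alpha$ for $1<p<\infty$, $0<\alpha<1$. It fixes spherically symmetric fields, and $K*\dv u=4\pi Hu$. Off the support of $u$ we have $4\pi Hu=DK*u$, and $Hu$ is smooth wherever $u$ is.

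We fix a radial mollifier $0\le J\in C_c^\infty(B_1)$ and write $J_\ell=\ell^{-3}J(\cdot/\ell)$. For unit vectors $e$, scaling gives
\begin{equation}\label{ker}
|D^kH(J_\ell e)(y)|\le C_k(\ell+|y|)^{-3-k}.
\end{equation}
Let $\mathcal R$ be the set of densities $\rho\ge0$ with a given mass $M>0$, a given upper bound, and support in $\bar B_R$.

\begin{lem}[Global estimates]\label{pot}
With constants depending only on $\mathcal R$ and $\lambda$, the following holds for $\rho,\tilde\rho\in\mathcal R$.
\begin{enumerate}
\item[a)] $|G_\rho|\le C$ and $|G_\rho(x+h)-G_\rho(x)|\le C|h|\log(2+1/|h|)$. For $|x|\ge2R$ we have $c|x|^{-2}\le|G_\rho|\le C|x|^{-2}$ and $|\nabla G_\rho|\le C|x|^{-3}$.
\item[b)] $\|g_\rho\|_{C^{1/3}}\le C$. Weak-$*$ convergence in $\mathcal R$ implies uniform convergence of $G_\rho$ and $g_\rho$.
\item[c)] If $\rho,\tilde\rho$ are the images of a measure $\mu$ under maps $X,\tilde X$, then
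\[
\|G_\rho-G_{\tilde\rho}\|_2+\|F(G_\rho)-F(G_{\tilde\rho})\|_{L^2(|x|>2R)}\le C\|X-\tilde X\|_{L^2(\mu)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part a) is classical. It bounds $F(G_\rho)$ in $L^4\cap C^{1/3}$, and hence also $g_\rho$. Under weak-$*$ convergence $G_\rho$ converges pointwise, and uniformly by a). Then $F(G_\rho)$ and $g_\rho$ converge in $L^4$, and b) follows from the H\"older bound. The first estimate in c) is Loeper's inequality $\|G_\rho-G_{\tilde\rho}\|_2\le4\pi\max(\|\rho\|_\infty,\|\tilde\rho\|_\infty)^{1/2}W_2(\rho,\tilde\rho)$ for the Wasserstein distance $W_2$ \cite{Lo}. The second follows from \eqref{F}, a), and $|G_\rho-G_{\tilde\rho}|\le C|x|^{-3}\|X-\tilde X\|_{L^1(\mu)}$ for $|x|\ge2R$.
\end{proof}

We write $[\,\cdot\,]$ for the $\frac12$-H\"older seminorm.

\begin{lem}[Interior estimates]\label{int}
Let $u$ be a gradient field on $B_r(x)$. With norms over $B_{r/2}(x)$ on the left and over $B_r(x)$ on the right,
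\begin{gather*}
\|u\|_\infty\le C\big(r^{-3/2}\|u\|_2+r\|\dv u\|_\infty\big),\qquad |u(x)-J_r*u(x)|\le Cr\|\dv u\|_\infty,\\
\|\nabla u\|_\infty+r^{1/2}[\nabla u]\le C\big(r^{-5/2}\|u\|_2+\|\dv u\|_\infty+r^{1/2}[\dv u]\big).
\end{gather*}
\end{lem}

\begin{proof}
The field $u-\frac1{4\pi}K*(1_{B_r(x)}\dv u)$ is harmonic. Use the mean value property and the Schauder estimate for the Newtonian potential \cite[Chapter 4]{GT}.
\end{proof}

\section{Time dependent solutions}\label{s:sol}

\begin{defn}\label{def}
Let $a(t,x)$ be a bounded continuous vector field. A function $f\ge0$ on $[0,T]\times\R^6$ is \emph{transported by $a$} if it is bounded, compactly supported and weak-$*$ continuous in $t$, satisfies $\|f(t)\|_p\le\|f(0)\|_p$ for all $1\le p\le\infty$, and solves $\partial_tf+v\cdot\nabla_xf-a\cdot\nabla_vf=0$ in distributions. It is a \emph{weak solution} if $a=g_\rho$, and a \emph{regularized solution} if $a=J_\ell*g_\rho$.
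\end{defn}

Mass is conserved. With $j=\int vf\,dv$ and $G=G_\rho$, the continuity equation gives
\begin{equation}\label{Gt}
\partial_tG=-4\pi Hj .
\end{equation}

\begin{lem}[Conservation laws]\label{cons}
Let $\nabla Q=F$. Weak solutions conserve the energy
\[
\frac12\iint|v|^2f\,dx\,dv-\frac1{4\pi}\int\big(Q(G(t))-Q(G(0))\big)\,dx .
\]
Classical solutions also conserve all Casimir functionals $\iint\Phi(f)$.
\end{lem}

\begin{proof}
The first term has derivative $-\int g_\rho\cdot j$. Since $F(G)$ is bounded in $L^4$ and $Hj$ in $L^{4/3}$, the second has derivative $\int F(G)\cdot Hj=\int g_\rho\cdot j$. If $f$ and $\Phi$ are $C^1$ and $\Phi(0)=0$, then $\Phi(f)$ solves the same transport equation as $f$. Hence all $f(t)$ are equimeasurable.
\end{proof}

\begin{lem}[Approximation]\label{app}
Let $0\le f^\circ\le A$ have mass $M>0$ and support in $B_{R-1}\times B_{R-1}$. There is $T=T(A,M,R)>0$ such that for every $\ell>0$ a regularized solution with datum $f^\circ$ exists on $[0,T]$, with support in $B_R\times B_R$. It can be chosen spherically symmetric if $f^\circ$ is. Every sequence of such solutions with the same $A,M,R$ and $\ell\to0$ has a subsequence that converges weak-$*$ for each $t$, with uniformly convergent fields, to a distributional solution of \eqref{V}.
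\end{lem}

\begin{proof}
Take $\mathcal R$ with upper bound $A|B_R|$. The curves in $\mathcal R$ that are $MR$-Lipschitz for the Kantorovich--Rubinstein norm form a compact convex set. Map such a curve $\rho$ to the density of $f^\circ$ moved by the flow of the force $J_\ell*g_\rho$. By Lemma \ref{pot} b) this is a continuous self-map for small $T$, and it preserves spherical symmetry. Schauder's theorem gives a fixed point. The equation makes the solutions weak-$*$ equicontinuous in $t$, so the last assertion follows from Lemma \ref{pot} b).
\end{proof}

\section{Finding solutions that leave a field-free state}\label{s:crit}

\begin{general}
In this section $\Omega$ is an open ball, and $f^\circ\ge0$ is bounded, compactly supported and not zero. Its density $\rho^\circ$ vanishes on $\Omega$.
\end{general}

\subsection{A variational problem for the profile}

Fields on $\Omega$ are extended by zero. Define bounded operators on vector fields by
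\[
S:L^2(\Omega)\to L^2(\rho^\circ dx),\quad Su=-Hu,\qquad N=4\pi S^*,\quad N\eta=-4\pi H(\rho^\circ\eta)|_\Omega .
\]
So $Su$ is the acceleration of the matter caused by a contribution $u$ to $F(G)$ in $\Omega$, and $N\eta$ is the Newtonian field in $\Omega$ caused, to first order, by a displacement $\eta$ of the matter. Let
\[
V(\eta)=6\|\eta\|^2_{L^2(\rho^\circ dx)}-\frac1{6\pi}\int_\Omega|N\eta|^{3/2}dx .
\]
This is a $C^1$ functional with $\nabla V(\eta)=12\eta-SF_*(N\eta)$.

\begin{lem}\label{min}
$V$ has a minimizer. For each minimizer $\eta_*$, the field $w_*=N\eta_*$ is non-zero and is the gradient of a harmonic function, and $12\eta_*=SF_*(w_*)$. Also $-\eta_*$ is a minimizer.
\end{lem}

\begin{proof}
Each $N\eta$ is a harmonic gradient, since $\rho^\circ=0$ on $\Omega$. A sequence of harmonic fields that is bounded in $L^2(\Omega)$ has a subsequence converging locally uniformly, hence in $L^{3/2}(\Omega)$. So $V$ is weakly lower semicontinuous, and it is coercive. For a constant $e\ne0$, $Se$ is a dipole field without zeros outside $\Omega$. Thus $N\ne0$, and $\min V<0$ by homogeneity. This forces $w_*\neq0$. The rest is the Euler--Lagrange equation and the evenness of $V$.
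\end{proof}

\subsection{A criterion for non-uniqueness}

A function of $t$ is \emph{negligible} if it is $O(|\log t|^{-k})$ for every $k$ as $t\searrow0$. We write $\eps(t)$ for any such function. Positive powers of negligible functions are negligible, and so are their products with powers of $|\log t|$. An example is $\exp(-c|\log t|^{1/2})$.

\begin{thm}\label{crit}
Let $f_0$ be transported by $a$ with $f_0(0)=f^\circ$, and let $G_0,g_0$ be the fields of its density. Assume:
\begin{enumerate}
\item[(C1)] $\|a(t)-g_0(t)\|_2\le t^2\eps(t)$.
\item[(C2)] For every ball $B$ there are sets $W_t$ of negligible measure such that $|G_0(t)|\le Ct^{9/2}$ on $\Omega\setminus W_t$ and $|G_0(t)|\ge t^3$ on $B\setminus(\Omega\cup W_t)$.
\end{enumerate}
Then for every minimizer $\eta_*$ there is a weak solution with datum $f^\circ$, on some interval $[0,T]$, whose Newtonian field satisfies
\begin{equation}\label{asy}
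\|G(t)-G_0(t)-t^4w_*\|_{L^1(\Omega)}\le t^4\eps(t).
\end{equation}
In particular the solutions belonging to $\eta_*$ and $-\eta_*$ differ for all small $t>0$.
\end{thm}

We will pass to the time $\log t$, as is customary in non-uniqueness arguments for fluids \cite{JS}.

\begin{proof}
Fix $R\geq 3$ with $\Omega\subset B_R$ and $\supp f_0(t)\subset B_{R-2}\times B_{R-2}$, and take $W_t$ for $B=B_{3R}$. By the superposition principle \cite[Theorem 8.2.1]{AGS} there is a measure $\mu$ on solutions $X_0$ of $\ddot X_0=-a(t,X_0)$ whose image under $(X_0(t),\dot X_0(t))$ is $f_0(t)$ for every $t$. Put $X^\circ=X_0(0)$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$.

We identify $L^2(\rho^\circ dx)$ with the functions of $X^\circ$ in $L^2(\mu)$, and extend $N$ by zero on the orthogonal complement. Then $\eta_*$ minimizes $V$ over $L^2(\mu)$, and
\begin{equation}\label{Nxi}
N\xi(y)=-\int DK(y-X^\circ)\,\xi\,d\mu,\qquad y\in\Omega .
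\end{equation}

\emph{Step 1: Smoothing.} For $u\in L^4(\Omega)$ let $u^t$ be its restriction to $\{\dist(\cdot,\partial\Omega)>2t^{1/8}\}$, and put $\zeta^t[u]=-J_{t^{1/8}}*Hu^t$. Then
\[
\|u-u^t\|_2\le Ct^{1/32}\|u\|_4,\qquad \|\zeta^t[u]\|_{C^2}\le Ct^{-1/2}\|u\|_4 .
\]
By the mean value property, $\zeta^t[u]=-Hu^t$ within distance $t^{1/8}$ of the complement of $\Omega$. Let $Y$ be a map with $|Y-X^\circ|\le Ct$ under which the image of $\mu$ has a bounded density. Since $X^\circ\notin\Omega$, we obtain
\begin{equation}\label{sm}
\|\zeta^t[u](Y)-Su\|+\|(Hu)(Y)+Su\|\le Ct^{1/32}\|u\|_4 .
\end{equation}

\emph{Step 2: Approximate solutions.} Let $t_n\searrow0$ and
\[
\zeta_n=\tfrac1{12}\zeta^{t_n}[F_*(w_*)],\qquad \Theta_n(x,v)=\big(x+t_n^4\zeta_n(x),\,v+4t_n^3\zeta_n(x)\big).
\]
Then $\Theta_n-\mathrm{id}\to0$ in $C^2$. Let $f_n$ be a regularized solution on $[t_n,T]$, with $\ell=t_n^9$, such that $f_n(t_n)$ is the image of $f_0(t_n)$ under $\Theta_n$. By Lemma \ref{app}, $T$ can be taken independent of large $n$. Let $G,g$ be the fields of $f_n$, and let $X$ be its characteristic starting from $\Theta_n(X_0(t_n),\dot X_0(t_n))$. Then $|X-X^\circ|\le Ct$. Put
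\[
\xi=X-X_0,\qquad w=G-G_0 .
\]
By \eqref{sm} and Lemma \ref{min}, $\|t_n^{-4}\xi(t_n)-\eta_*\|\le Ct_n^{1/32}$. We work on the maximal interval starting at $t_n$ on which $\|\xi\|\le(\|\eta_*\|+1)t^4$. There $\|w\|_2\le Ct^4$ by Lemma \ref{pot} c). All bounds below are independent of $n$.

\emph{Step 3: The equation for $\xi$.} We claim that
\begin{equation}\label{red}
\|\ddot\xi-SF_*(N\xi)\|\le t^2\eps(t).
\end{equation}
We have
\[
\ddot\xi=(g-J_{t_n^9}*g)(X)+(a-g_0)(X_0)-\big(g_0(X)-g_0(X_0)\big)-(g-g_0)(X).
\]
The first term is $O(t_n^3)$ by Lemma \ref{pot} b). The second is controlled by (C1).

For the third term let $u=F(G_0(t))$, $\delta=|W_t|+t^{1/2}$ and $\ell=t^4\delta^{-1/2}\in[t^4,t^{15/4}]$. For $|h|\le\ell$ we have $|G_0(x+h)-G_0(x)|\le C\ell|\log t|$. The set of $x$ with $x\in W_t$, $x+h\in W_t$ or $\dist(x,\partial\Omega)\le\ell$ has measure at most $C\delta$. By \eqref{F} and (C2),
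\[
|u(x+h)-u(x)|\le C\begin{cases}
(\ell|\log t|)^{1/2}&\text{on this set},\\
t^{9/4}&\text{on the rest of }\Omega,\\
t^{-3/2}\ell|\log t|&\text{on the rest of }B_{3R},\\
\ell|x|^{-2}&\text{outside }B_{3R}.
\end{cases}
\]
Hence $\|g_0-J_\ell*g_0\|_2\le\|u-J_\ell*u\|_2\le t^2\eps(t)$. The kernel of $u\mapsto\nabla J_\ell*Hu$ is odd and obeys \eqref{ker}, so
\[
\|\nabla J_\ell*g_0\|_\infty\le C\int\frac{\big(|y|\log(2+1/|y|)\big)^{1/2}}{(\ell+|y|)^4}\,dy\le C\ell^{-1/2}|\log t|^{1/2}=t^{-2}\eps(t).
\]
Both densities are bounded and $\|\xi\|\le Ct^4$. Therefore $\|g_0(X)-g_0(X_0)\|\le t^2\eps(t)$.

For the fourth term consider $F(G)-F(G_0)-1_\Omega F_*(w)$. It is bounded by $C|w|^{1/2}$ on $W_t$, by $C(t^{9/4}+|w|)$ on the rest of $\Omega$, and by $Ct^{-3/2}|w|$ on the rest of $B_{3R}$. By H\"older's inequality and Lemma \ref{pot} c), its $L^2$ norm is at most $Ct^2|W_t|^{1/4}+Ct^{9/4}$. As $\|F_*(w)\|_{L^4(\Omega)}\le Ct^2$, \eqref{sm} gives
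\[
\|(g-g_0)(X)+SF_*(w)\|\le t^2\eps(t).
\]
Finally, $w(y)=\int\big(K(y-X)-K(y-X_0)\big)d\mu$. If $y\in\Omega$ has distance at least $t^{1/8}$ from $\partial\Omega$, then \eqref{Nxi} and Taylor's formula give $|w(y)-N\xi(y)|\le Ct^{1/2}\|\xi\|$. On the remaining strip we use the $L^2$ bounds for $w$ and $N\xi$. Thus
\begin{equation}\label{wN}
\|w-N\xi\|_{L^1(\Omega)}\le Ct^{4+1/16}.
\end{equation}
Hence $\|F_*(w)-F_*(N\xi)\|_{L^2(\Omega)}\le Ct^{2+1/32}$, and \eqref{red} follows.

\emph{Step 4: A Lyapunov function.} Write $\xi=t^4\eta(s)$ with $s=\log t$. Then \eqref{red} becomes
\[
\|\eta''+7\eta'+\nabla V(\eta)\|\le\eps(t),\qquad \eta'(\log t_n)=0 .
\]
The function $\mathcal L=\frac12\|\eta'\|^2+V(\eta)-\min V$ is at most $Ct_n^{1/32}$ initially, and $\mathcal L'\le-7\|\eta'\|^2+\eps\|\eta'\|\le\eps^2$. So for every $k\ge1$
\[
\tfrac12\|\eta'(s)\|^2\le\mathcal L(s)\le Ce^{s/32}+C_k\int_{-\infty}^s|\sigma|^{-2k}d\sigma .
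\]
Thus $\|\eta'\|$ is negligible. Integrating once more gives
\begin{equation}\label{xi}
\|t^{-4}\xi-\eta_*\|+\|t^{-3}\dot\xi-4\eta_*\|\le\eps(t).
\end{equation}
For small $T$ this improves the bound assumed in Step 2, so all estimates hold on $[t_n,T]$. A subsequence of $f_n$ converges as in Lemma \ref{app}. Since $\Theta_n\to\mathrm{id}$ in $C^1$, the limit has datum $f^\circ$ and satisfies the $L^p$ bounds of Definition \ref{def}. Estimates \eqref{wN} and \eqref{xi} yield \eqref{asy}.
\end{proof}

\section{Non-uniqueness}\label{s:non}

\subsection{Weak solutions for spherical data}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{app} provides a spherically symmetric weak solution $f_0$, for which (C1) is trivial. Its speeds are at most $R$, so Newton's shell theorem gives
\[
m(r-Rt)\le r^2|G_0(t,x)|\le m(r+Rt),\qquad r=|x|,
\]
where $m=0$ for negative arguments. By \eqref{edge}, (C2) holds with $\Omega=B_{R_0}$ and
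\[
W_t=\big\{|r-R_0|\le Rt+\exp(-c|\log t|^{1/2})\big\}
\]
for small $c>0$. Apply Theorem \ref{crit}. A smooth, divergence-free, spherically symmetric field in a ball vanishes, so $w_*$ is not spherically symmetric. By \eqref{asy} neither is $G(t)$ for small $t>0$. The orbit of $w_*$ under $SO(3)$ is connected and is not a point. Rotating the solution therefore gives uncountably many different ones.
\end{proof}

\subsection{Classical solutions for thick shells}

\begin{thm}\label{cl}
Let $f_0\in C_c^1(\R^6)$ be a spherically symmetric equilibrium with density $\rho_0$, satisfying \eqref{edge} with $R_0=1$ and
\begin{gather}
|f_0(x,v)|+|\nabla f_0(x,v)|\le C\,m(|x|)^{0.99},\label{tame}\\
\sup_{1\le r\le2}\rho_0(r)\le I:=\int_1^\infty\rho_0(r)r^{-4}dr .\label{thick}
\end{gather}
Then the conclusion of Theorem \ref{A} holds for $f_0$.
\end{thm}

The force need not be Lipschitz at zeros of $G$. The point of the proof is that no star can stay near such a zero, because the field there grows in a fixed direction.

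\begin{proof}
\emph{Step 1: The minimizer.} Let $\Omega=B_1$, and let $Y$ run through an orthonormal basis of spherical harmonics of degrees $l\ge1$. The fields $u=\nabla(r^lY)$ form an orthogonal basis of the harmonic gradients in $L^2(\Omega)$, and $\|u\|_2^2=l$. Outside $\Omega$ we have $Hu=\frac l{2l+1}\nabla(r^{-l-1}Y)$. These fields are mutually orthogonal on each sphere. So $u$ is an eigenvector of $NS=4\pi S^*S$ with eigenvalue
\[
\kappa_l=4\pi\frac{l(l+1)}{2l+1}\int_1^\infty\rho_0\,r^{-2l-2}dr,
\]
and $NS$ vanishes on the orthogonal complement of these eigenvectors. Splitting the integral at $r=2$ and using \eqref{thick}, we get $\kappa_l\le4\pi(\frac14+\frac3{10})I<\frac{8\pi}3I=\kappa_1=\kappa$ for $l\ge2$. Therefore
\[
\|N\eta\|_{3/2}\le|\Omega|^{1/6}\|N\eta\|_2\le|\Omega|^{1/6}\sqrt{4\pi\kappa}\,\|\eta\|,
\]
with equality for multiples of $Se$. Hence a positive multiple $\eta_*$ of $Se$ minimizes $V$. The equation $12w_*=\kappa F_*(w_*)$ gives $w_*=\kappa^2e/144$.

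Theorem \ref{crit} applies to $f_0$ as in the previous proof. It remains to show that the limit of the approximations $f_n$ is $C^1$. We keep their notation and write $g_n=J_{t_n^9}*g$. We consider the characteristics $X$ of $g_n$ that meet $\bar B_R\times\bar B_R$, and work on the maximal interval on which
\begin{equation}\label{boot}
\int_{t_n}^t|\nabla g_n(s,X(s))|\,ds\le1\quad\text{for all of them.}
\end{equation}

\emph{Step 2: The Newtonian field.} Let $\Sigma=\Sigma(t,x)=m(|x|)+t^{7/2}$. By \eqref{tame}, $m'\le Cm^{0.99}$, so $\Sigma^{0.01}$ is Lipschitz in $x$. Thus $\Sigma$ varies by at most a factor two on $B_\varrho(x)$, where $\varrho=c_0\Sigma^{0.01}$ and $c_0$ is small. Note that $\varrho\ge c_0t^{0.035}$.

By \eqref{boot} the flow and its inverse have bounded derivatives, and particles move by $O(t)$. So $f_n$, $\rho$, $j$ and their gradients are $O(\Sigma^{0.99})$. Also $\|G\|_{L^2(B_\varrho(x))}\le C\Sigma+\|w\|_2\le C\Sigma$. Lemma \ref{int} gives
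\begin{equation}\label{G}
|G|+|\nabla G|+[\nabla G]\le C\Sigma^{0.97}\quad\text{on }B_{\varrho/2}(x).
\end{equation}
In particular $G$ is uniformly Lipschitz on $\R^3$, and so $[g]\le C$. Next apply the first estimate of Lemma \ref{int} to $w$ with radius $t^{0.1}\varrho$. It yields
\[
|w|\le C\big(t^{3.85}\Sigma^{-0.015}+t^{0.1}\Sigma\big)\le Ct^{0.1}\Sigma .
\]
Hence, for small $T$ and $x$ in a fixed bounded set,
\begin{equation}\label{low}
|G|\ge c\,\Sigma\quad\text{where }m(|x|)\ge t^{7/2}.
\end{equation}

\emph{Step 3: The gradient of the force.} Let $G(x)\ne0$ and $r=c_1|G(x)|\Sigma^{-0.96}$ with $c_1$ small. By \eqref{G}, $r\le\varrho/2$ and $|G|\ge|G(x)|/2$ on $B_r(x)$. There \eqref{F} and \eqref{G} give $|\nabla F(G)|+r^{1/2}[\nabla F(G)]\le Cr^{-1/2}$. Since $\dv g=\dv F(G)$, Lemma \ref{int} applied to $g-g(x)$ shows
\begin{equation}\label{Dg}
|\nabla g|+r^{1/2}[\nabla g]\le Cr^{-1/2}\quad\text{on }B_{r/2}(x).
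\end{equation}
We use this if $t_n^9\le r/2$, and $|\nabla g_n|\le C[g]\,t_n^{-9/2}$ otherwise. In both cases
\[
|\nabla g_n|\le C\,\mathcal W,\qquad\mathcal W:=\Sigma^{0.48}|G|^{-1/2}.
\]

\emph{Step 4: Growth of the field.} Let $m(|y|)\le100\,t^{7/2}$, so that $\varrho=\varrho(t,y)$ is comparable to $t^{0.035}$. Put $\psi=H(J_\varrho(\cdot-y)e)$. By \eqref{Gt} and Lemma \ref{int},
\[
e\cdot\partial_tG(t,y)=-4\pi\int j\cdot\psi\,dx+O(t^{7/2}).
\]
Since $\rho_0(x)\le C(\varrho+|x-y|)^{99}$, \eqref{ker} bounds $\psi$ in $L^2(\rho_0dx)$. The current of $f_0$ is radial and divergence-free, hence zero. So by \eqref{xi}
\begin{align*}
\int j\cdot\psi\,dx&=\int\big(\dot X\cdot\psi(X)-\dot X_0\cdot\psi(X_0)\big)d\mu\\
&=\int\dot\xi\cdot\psi(X^\circ)\,d\mu+O(t^4\varrho^{-4})=4t^3\int\rho_0\eta_*\cdot\psi\,dx+o(t^3).
\end{align*}
As $\rho_0\eta_*\in C_c^1$, the field $-4\pi H(\rho_0\eta_*)$ is continuous, and it equals $w_*$ on $\bar B_1$. Moreover $\varrho$ and $\dist(y,B_1)$ tend to zero with $t$. Thus, uniformly in $y$ and $n$,
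\begin{equation}\label{tr}
e\cdot\partial_tG(t,y)=4t^3\big(|w_*|+o(1)\big).
\end{equation}

\emph{Step 5: Closing the estimate.} Follow one of the characteristics over the part of $[\tau,2\tau]$ that lies in our interval. If $m(|X|)\ge t^{7/2}$ throughout, then $\mathcal W\le C\tau^{-0.07}$ by \eqref{low}. Otherwise $m(|X|)\le100\,\tau^{7/2}$ throughout, by Step 2. Then \eqref{tr} and \eqref{G} give
\[
\frac d{dt}\,e\cdot G(t,X(t))\ge2c\tau^3-C\tau^{3.39}\ge c\tau^3 .
\]
Hence $\int|G(t,X(t))|^{-3/4}dt\le C\tau^{-2}$, while $\Sigma^{0.72}\le C\tau^{2.52}$. In both cases $\int\mathcal W^{3/2}dt\le C\tau^{1/2}$. Summing over dyadic intervals,
\begin{equation}\label{UI}
\int_{t_n}^t\mathcal W(s,X(s))^{3/2}ds\le Ct^{1/2}.
\end{equation}
For small $T$ this improves \eqref{boot}, so all estimates hold up to $T$.

\emph{Step 6: The limit.} Extend $f_n$ and the flows $Z_n(s;t,z)$ constantly to times below $t_n$. For $z\in\bar B_R\times\bar B_R$ the flows are uniformly Lipschitz, so a subsequence converges uniformly. Let $(\tau_n,z_n)\to(\tau,z)$. By \eqref{UI} and Fatou's lemma, the limiting Newtonian field is non-zero along the limiting characteristic through $(\tau,z)$ for almost every $s$. For such $s$, \eqref{Dg} shows that $\nabla g_n(s,X_n(s;\tau_n,z_n))$ converges to the gradient of the limiting force along that characteristic. By \eqref{UI} the convergence holds in $L^1(0,T)$.

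These are the coefficients of the variational equation, so $D_zZ_n(0;\tau_n,z_n)$ converges to a limit depending only on $(\tau,z)$. Since $f_n(t_n)\to f_0$ in $C^1$, the same is true of $\nabla f_n(\tau_n,z_n)$. Thus $\nabla_{x,v}f_n$ converges uniformly. The limit $f$ has continuous derivatives in $(x,v)$, and by \eqref{V} also in $t$. This remains true when $f$ is extended by $f_0$ to $t\le0$. Rotation gives all directions $e$ with the same $T$, and Lemma \ref{cons} gives the conservation laws.
\end{proof}

\subsection{A dense set of data}

We write $r=|x|$, $\hat x=x/r$ and $d=r-1$. For small $d>0$ let
\[
\omega(d)=e^{-\log^2d},\qquad\theta(d)=\frac{\omega(d)}{\omega'(d)}=\frac d{2|\log d|}.
\]
Let $\mathcal E_k$ be the class of functions of $x$, or of $(x,v)$, that are smooth for $r<8$, vanish for $r\le1$, and satisfy $|\partial^\gamma u|\le C_\gamma\,\omega\,\theta^{-k-|\gamma|}$ for small $d>0$ and all $\gamma$. Differentiation maps $\mathcal E_k$ to $\mathcal E_{k+1}$. Integration $\mathcal I$ along rays from $r=1$ maps $\mathcal E_k$ to $\mathcal E_{k-1}$, because $(\omega\theta^{1-k})'=\omega\theta^{-k}(1+o(1))$.

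Fix the following smooth, non-negative, radial functions. The function $b(x)$ is positive exactly for $1<r<7$, is non-decreasing for $r\le2$, and equals $\omega(d)$ for small $d>0$; thus $b\in\mathcal E_0$. The function $\beta(x)\not\equiv0$ is supported in $2<r<3$. The function $\varphi(v)$ has compact support and integral one, and is positive on $\bar B_1$.

\begin{lem}[Tuning one moment]\label{tune}
Let $1\le k\le4$, and let $\sigma$ be a compactly supported distribution on $\R^3$ whose restriction to $B_8$ lies in $\mathcal E_k$. For every large $P$ there is $h\in C_c^\infty(\R^6)\cap\mathcal E_0$, supported in $1\le r\le7$, such that:
\begin{enumerate}
\item[a)] The velocity moments of $h$ of order less than $k$ vanish.
\item[b)] In $B_2$ the Newtonian field of $\sigma+\int(-v\cdot\nabla_x)^kh\,dv$ is zero for odd $k$, and is $c\nabla\Delta^{k/2-1}b$ for even $k$. Here $c$ is a constant, and $c\ge0$ if $k=2$.
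\item[c)] $h\ge-CP^{-1}b\varphi$ and $\|h\|_{W^{n,p}}\le C_nP^{-1}$ for all $n$ and $1\le p\le\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_kq=r^{-2}\partial_r^k(r^2q)$. We first find $q\in\mathcal E_0$, supported in $r\le6$, such that $\sigma+D_kq$ has no field in $B_2$. Let $q_1$ be $-r^{-2}\mathcal I^k(r^2\sigma)$, cut off between $r=5$ and $r=6$. Then $\sigma+D_kq_1$ vanishes in $B_5$. Its potential there is $\sum_lr^lY_l(\hat x)$, with spherical harmonics $Y_l$ of degree $l$ and $\|Y_l\|_{C^n}\le C_n4^{-l}$. By the multipole expansion and integration by parts, the potential of $D_k(\beta Y_l)$ in $B_2$ is $-c_lr^lY_l$, where
\[
c_l=\frac{4\pi}{2l+1}\frac{(l+k)!}{l!}\int\beta(s)s^{1-l-k}ds\ge c\,3^{-l}.
\]
So $q=q_1+\beta\sum_lY_l/c_l$ works, and $|q|\le Cb$.

Let $\varphi_P=P^{-3}\varphi(\cdot/P)$. For $k\le2$ put $\vartheta=J$. For $k\ge3$ put $\vartheta=J+c_P\Delta J$, where $c_P=O(P^2)$ is chosen so that $\vartheta$ and $\varphi_P$ have the same second moments. Define
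\[
h=\frac{q(x)}{k!}(\hat x\cdot\nabla_v)^kJ_P(v)+C_0P^{-k}b(x)\big(\varphi_P(v)-\vartheta(v)\big).
\]
Then a) holds. The first term is dominated by $C_0P^{-k}b\varphi_P$ for a large $C_0$ independent of $P$, and c) follows. The first term contributes $D_kq$ to $\int(-v\cdot\nabla_x)^kh\,dv$. The second is radial in $v$. It contributes zero for odd $k$ and a multiple of $\Delta^{k/2}b$ for even $k$; the multiple is positive for $k=2$ and large $P$. This proves b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: The density.} By translation invariance we may move $f^{\rm gal}$ as far from the origin as we like, and in particular out of $B_{10}$. Let $U$ be its Newtonian potential, and let $\chi\in C_c^\infty(B_3)$ equal one on $B_2$. We start with
\[
f^{\rm sat}=\rho^{\rm sat}\varphi,\qquad\rho^{\rm sat}=\alpha b-\frac1{4\pi}\Delta(\chi U)+p\cdot\nabla\beta,\qquad f^\circ=f^{\rm gal}+f^{\rm sat}.
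\]
Let $\rho^\circ,G^\circ,g^\circ$ belong to $f^\circ$. In $B_2$ we have $G^\circ=\alpha G_b$. Choose $\alpha>0$ small, then the distance large, and then $p\in\R^3$ small. This makes the norms of $f^{\rm sat}$ small, and gives $\rho^{\rm sat}\ge\alpha b/2$ and $G^\circ\ne0$ for $1<r\le9$.

For $r>8$ the parameter $p$ adds $\|\beta\|_1DK(x)p$ to $G^\circ$, and $DK(x)$ is invertible. By the parametric form of Sard's theorem we can choose $p$ so that the zeros of $G^\circ$ outside $\bar B_1$ are non-degenerate. They form a finite set $\mathcal Z$.

For small $d>0$ we have $|G^\circ|\ge d^C\omega$, while each derivative of $G^\circ$ is $O(d^{-C}\omega)$ for some $C$. By \eqref{F}, each derivative of $F(G^\circ)$ is $O(d^{-C}\omega^{1/2})$ for some $C$. So $F(G^\circ)$ and $g^\circ$ are $C^{1/2}$ on $\R^3$ and smooth off $\mathcal Z$.

\emph{Step 2: The first two moments.} Let
\[
\rho_1=-\int v\cdot\nabla_xf^\circ dv,\qquad\rho_2=\int(v\cdot\nabla_x)^2f^\circ dv+\dv(\rho^\circ g^\circ),\qquad G_k=K*\rho_k .
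\]
Apply Lemma \ref{tune} with $\sigma=\rho_k$, first for $k=1$ and then for $k=2$, each time adding $h$ to $f^{\rm sat}$ and keeping the notation. The density is unchanged. Now $G_1=0$ and $G_2=c\nabla b$ in $B_2$, with $c\ge0$. The field $G_1$ is smooth, and $G_2$ is $C^{1/2}$ and smooth off $\mathcal Z$. Both are $O(r^{-3})$ at infinity.

\emph{Step 3: The force $a$.} Let $\chi_1,\chi_2\in C_c^\infty(\{r>9\})$, with $\chi_1=1$ near $\mathcal Z$ and $\chi_2=1$ near $\supp\chi_1$. For small $t\ge0$ put
\[
\Gamma=G^\circ+tG_1+\frac{t^2}2\big((1-\chi_1)G_2+J_t*(\chi_1G_2)\big),\qquad a=HF(\Gamma).
\]
The $(t,x)$-derivatives of order $k\ge1$ of $J_t*(\chi_1G_2)$ are $O(t^{1/2-k})$. So the derivatives of $\Gamma$ are bounded up to order two and are $O(t^{-1/2})$ at order three. Also $\Gamma(t)\to G^\circ$ in $C^1$. Hence the zeros of $\Gamma(t)$ in $r\ge2$ form a finite set $\mathcal Z_t$ near $\mathcal Z$, and $|\Gamma|\ge c\min(1,\dist(\cdot,\mathcal Z_t))$ on bounded subsets of $r\ge2$.

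In $B_2$ we have $\Gamma=\alpha G_b+\frac12ct^2\nabla b$, so $|\Gamma|\ge|G^\circ|$. As in Step 1, $(1-\chi_2)F(\Gamma)$ is smooth in $(t,x)$, with all derivatives bounded in $L^4(\R^3)$. The derivatives of $\chi_2F(\Gamma)$ of order $k\le3$ are $O(|\Gamma|^{1/2-k})$, with an extra factor $t^{-1/2}$ for $k=3$. They are weak derivatives, since the singular set has codimension three. Thus, on bounded sets and with $\partial=\partial_{t,x}$,
\begin{equation}\label{a}
\|\partial a(t)\|_5+\|\partial^2a(t)\|_{3/2}+t^{1/2}\|\partial^3a(t)\|_{11/10}\le C .
\end{equation}
The field $a$ is bounded, and locally $C^{1/5}$ in $(t,x)$ by Morrey's inequality. In $B_8$, which is separated from $\supp\chi_2$, all $x$-derivatives of $\partial_t^ka$ are bounded for $k\le2$ and are $O(t^{-1/2})$ for $k=3$.

\emph{Step 4: The third and fourth moments.} Let $\mathcal D=\partial_t+v\cdot\nabla_x-a\cdot\nabla_v$. For $k\le4$ define distributions by
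\[
\langle\rho_k,\phi\rangle=\iint f^\circ\,(\mathcal D^k\phi)|_{t=0}\,dx\,dv,\qquad\phi\in C^\infty(\R^3_x).
\]
As $a(0)=g^\circ$, this agrees with Step 2. The restriction of $\rho_k$ to $B_8$ lies in $\mathcal E_k$. The function $\mathcal D^k\phi$ is a polynomial in $v$ with leading term $(v\cdot\nabla)^k\phi$. So adding an $h$ whose moments of order less than $k$ vanish leaves $\rho_0,\dots,\rho_{k-1}$ unchanged, and adds $\int(-v\cdot\nabla_x)^kh\,dv$ to $\rho_k$. For $k\ge3$ it does not change $a$.

Apply Lemma \ref{tune} for $k=3$ and then for $k=4$. We obtain $G_3=0$ and $G_4=c'\nabla\Delta b$ in $B_2$. Taking $P$ large in each of the four applications keeps $f^{\rm sat}$ non-negative and as small as required.

\emph{Step 5: Verifying the criterion.} Mollifying $a$ and taking a weak limit, we find $f_0$ transported by $a$ with datum $f^\circ$. For small $t$ it consists of a satellite part inside $B_8$ and a galaxy part outside $B_9$, and each part solves the transport equation.

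By \eqref{a}, the functions $\mathcal D^k\phi$, $k\le4$, are locally $W^{1,1}$ up to $t=0$, so they are admissible test functions for bounded solutions. Moreover $\mathcal D^5\phi(t)$ is $O(t^{-1/2}\|\phi\|_{C^5})$ in $L^1_{\rm loc}$. Hence the density of the galaxy part, tested with $\phi$, equals its Taylor polynomial of degree four up to $O(t^{9/2}\|\phi\|_{C^5})$. We use this for $\phi=K(y-\cdot)$, $y\in B_2$.

The satellite part is smooth in $(x,v)$. Differentiating its equation shows that its fourth time derivative is $O(t^{-1/2})$ in $C^1$. By the continuity equation its density has the same kind of expansion in $L^\infty$. Together,
\[
G_0=\Gamma+\frac{c'}{24}t^4\nabla\Delta b+O(t^{9/2})\quad\text{uniformly in }B_2,
\]
where $G_0$ is the field of $f_0(t)$. Since $|\nabla\Delta b|\le C|\Gamma|^{1/2}$ there, \eqref{F} gives $|F(G_0)-F(\Gamma)|\le Ct^{9/4}$ in $B_2$. Further $|G_0|\le Ct^{9/2}$ in $B_1$, and $|G_0|\ge t^3$ for $\exp(-c|\log t|^{1/2})\le d<1$.

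It remains to treat $r\ge2$. The H\"older continuity of $a$ gives, along characteristics,
\[
f_0(t)=f^\circ+t\big(g^\circ\cdot\nabla_vf^\circ-v\cdot\nabla_xf^\circ\big)+O(t^{6/5})\quad\text{in }L^\infty .
\]
This estimate is uniform under mollification of $a$ and passes to the weak limit. By \eqref{Gt} it follows that $\|G_0-\Gamma\|_4\le Ct^{11/5}$, and $|G_0-\Gamma|\le Ct^{11/5}r^{-3}$ for large $r$. The function $|\Gamma|^{-1/2}$ is bounded in $L^4$ on bounded subsets of $r\ge2$, and is $O(r)$ at infinity. Therefore
\[
\|a-g_0\|_2\le\|F(\Gamma)-F(G_0)\|_2\le Ct^{11/5},
\]
which is (C1). On bounded subsets of $r\ge2$, the set $\{|G_0|<t^3\}$ lies in $\{|\Gamma|\le2t\}\cup\{|G_0-\Gamma|\ge t\}$ and so has measure $O(t^3)$. Thus (C2) holds with $\Omega=B_1$, and Theorem \ref{crit} completes the proof.
\end{proof}

\section{Discussion about the hole}\label{s:disc}

Every isolated system has a point where $G$ vanishes, namely a minimum of its potential. An ordinary zero of this kind does no harm.

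\begin{prop}
Let $f_0$ be a classical solution on $[0,T]$ such that $|G_0(t)|^{-1/2}$ is bounded in $L^3_{\rm loc}$, uniformly in $t$. Then every weak solution $f$ with the same datum equals $f_0$.
\end{prop}

\begin{proof}
Test the equation for $f$ with $f_0$ and use $\|f(t)\|_2\le\|f(0)\|_2$. This gives
\[
\|f-f_0\|_2^2(t)\le2\int_0^t\!\iint(f-f_0)(g-g_0)\cdot\nabla_vf_0\le C\int_0^t\|f-f_0\|_2\|g-g_0\|_2 .
\]
On a large ball, \eqref{F} bounds the $L^2$ norm of $F(G)-F(G_0)$ by $C\|G-G_0\|_6\le C\|f-f_0\|_2$. Outside, $|F(G)-F(G_0)|\le C|x|^{-2}\|f-f_0\|_1$, because the masses agree. Gronwall's lemma concludes the proof.
\end{proof}

This covers the isotropic equilibria of \cite{F1} whenever they are $C^1$, since for them $|G_0|\ge c|x|$ near the centre. Our results do not contradict the stability theorems of \cite{F1}, which concern spherically symmetric solutions. They show that symmetry of a solution does not follow from symmetry of its datum. They also show that every bounded, compactly supported spherical equilibrium satisfying \eqref{edge} is unstable, whatever distance is used.

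Some limits should be noted. Our solutions are local in time, and those of Theorems \ref{B} and \ref{C} are only shown to be weak. The satellite in Theorem \ref{C} is distant and contains fast particles, so we do not claim density among data with a fixed support. Finally, the proofs use the projection $H$ and say nothing about AQUAL.

\section{Applying the results to a particular model}\label{s:ex}

We adapt the shell ansatz of \cite{R1}. Let $\phi,\psi$ be continuous and non-decreasing, and let them vanish exactly on $(-\infty,0]$. With $E=|v|^2/2+U(r)$, $L=|x\times v|^2$ and $A>0$ put
\[
f_0=A\,\phi(1-E)\,\psi(L-2).
\]
Its density has the form $A\,h(r,U(r))$, where $h$ is continuous and non-increasing in its second argument. If $U\ge0$, then $f_0=0$ for $r\le1$. Set $U=m=0$ for $r\le1$, and for $r\ge1$ solve
\[
U'=\Big(1+\lambda\Big(\frac m{r^2}\Big)\Big)\frac m{r^2},\qquad m'=4\pi Ar^2h(r,U)
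\]
by Peano's theorem. The solution is global because $0\le h(r,U)\le h(r,0)$. Since $E$ and $L$ are $C^1$ first integrals, $f_0$ is an equilibrium.

Let $r=1+d$ with $d>0$ small, so that $U=o(d)$. Where $f_0>0$ we have $1-E\le2d$ and $L-2\le6d$. Conversely, if the tangential velocity satisfies $2-3d\le v_\perp^2\le2-2d$ and the radial velocity satisfies $v_r^2\le d$, then $1-E$ and $L-2$ are both at least $d/4$. Hence
\begin{equation}\label{ml}
m(1+d)\ge c\,d^{5/2}\phi(d/8)\,\psi(d/8).
\end{equation}
In particular $m>0$ for $r>1$. So $U'\ge c/r$ for large $r$, $U$ is unbounded, and $f_0$ has compact support. By \eqref{ml}, Theorem \ref{B} applies to all the polytropic shells $A(1-E)_+^k(L-2)_+^l$ with $k,l>0$.

\begin{proof}[Proof of Theorem \ref{A}]
Take $\phi=\psi$ smooth, equal to $\omega$ for small positive arguments and to $s^2$ for large $s$. For fixed $c>0$, the ratio $\omega(cd)/\omega(d)$ is a constant times a power of $d$. So \eqref{ml} gives $m\ge d^C\omega(d)^2$, while $|f_0|+|\nabla f_0|\le d^{-C}\omega(d)^2$ for small $d$. This proves \eqref{edge} and \eqref{tame}.

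For $r>1$ the differential equations are smooth. Near $r=1$, induction on the order and \eqref{F} show that each derivative of $m$ is $O(d^{-C}\omega^2)$ and each derivative of $U$ is $O(d^{-C}\omega)$, for some $C$. Hence $f_0\in C_c^\infty(\R^6)$.

Finally let $A\to0$. Then $U\to0$ and $\rho_0/A\to h(\cdot,0)$ locally uniformly. For large $r$ we have $h(r,0)\ge cr^4$, as one sees from the velocities with $1\le v_\perp^2\le\frac65$ and $v_r^2\le\frac15$. Thus $I/A\to\infty$, while $\sup_{[1,2]}\rho_0/A$ stays bounded. So \eqref{thick} holds for small $A$, and Theorem \ref{cl} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{BB} S.~Bhat, D.~Bernstein, Example of indeterminacy in classical dynamics, Int. J. Theor. Phys. 36 (1997), 545.
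\bibitem{DMS} D.-C.~Dai, R.~Matsuo, G.~Starkman, Birkhoff's theorem fails to save MOND from non-local physics, arXiv:0811.1565.
\bibitem{F1} J.~Frenkler, Non-linear stability of spherical models in MOND, arXiv:2402.11043.
\bibitem{F2} J.~Frenkler, A mathematical foundation for QUMOND, arXiv:2403.13498.
\bibitem{GT} D.~Gilbarg, N.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 1977.
\bibitem{GM} A.~Golovnev, N.~Masalaeva, Modified gravitational collapse, or the wonders of the MOND, arXiv:1306.3651.
\bibitem{I} M.~Iacobelli, Non-uniqueness for the forced one-dimensional Vlasov--Poisson equation, arXiv:2610.31629.
\bibitem{JS} H.~Jia, V.~\v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015), 3734.
\bibitem{LP} P.-L.~Lions, B.~Perthame, Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system, Invent. Math. 105 (1991), 415.
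\bibitem{Lo} G.~Loeper, Uniqueness of the solution to the Vlasov--Poisson system with bounded density, J. Math. Pures Appl. 86 (2006), 68.
\bibitem{LFK} F.~L\"ughausen, B.~Famaey, P.~Kroupa, Phantom of RAMSES (POR): a new Milgromian dynamics $N$-body code, Can. J. Phys. 93 (2015), 232.
\bibitem{MS} R.~Matsuo, G.~Starkman, Screening and antiscreening of the MOND field in perturbed spherical systems, arXiv:0911.3658.
\bibitem{M1} M.~Milgrom, A modification of the Newtonian dynamics as a possible alternative to the hidden mass hypothesis, ApJ 270 (1983), 365.
\bibitem{M2} M.~Milgrom, Quasi-linear formulation of MOND, MNRAS 403 (2010), 886.
\bibitem{N} J.~Norton, The dome: an unexpectedly simple failure of determinism, Philos. Sci. 75 (2008), 786.
\bibitem{P} K.~Pfaffelmoser, Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data, J. Differential Equations 95 (1992), 281.
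\bibitem{R1} G.~Rein, Static shells for the Vlasov--Poisson and Vlasov--Einstein systems, Indiana Univ. Math. J. 48 (1999), 335.
\bibitem{R2} G.~Rein, Galactic dynamics in MOND -- existence of equilibria with finite mass and compact support, Kinet. Relat. Models 8 (2015), 381.
\bibitem{St} E.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton, 1970.
\bibitem{VP} Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system, preprint, arXiv:2612.09784.
\end{thebibliography}

\end{document}
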